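\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Der}{\mathrm{Der}\,}

\begin{document}
\title[Universal Enveloping of SH Lie-Rinehart Algebras]{Universal Enveloping of Strong Homotopy Lie-Rinehart Algebras and the $A_\infty$-Algebra of a Foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vitagliano attached to a foliation an $A_\infty$-algebra $\mathbb{D}$ of normal differential operators, and conjectured that it is the universal enveloping algebra of the strong homotopy Lie-Rinehart algebra of normal vector fields. I show that his tentative axioms for enveloping algebras lack some coherence conditions. Without them the conjecture fails on the circle, and with them it holds for all foliations and all Lie pairs. More generally, for every strong homotopy Lie-Rinehart algebra $(A,Q)$ with $Q$ projective, the symmetric algebra $S_AQ$ carries an $A_\infty$-structure which maps to every enveloping algebra, uniquely up to a contractible choice. Finally, I prove that the $k$-th operation of $\mathbb{D}$ lowers the order by at least $2k-4$, and that this is optimal for every $k$.
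\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be the tangent distribution of a foliation of a smooth manifold $M$, and $\Lb$ the differential graded (DG) algebra of leafwise forms. Leafwise forms with values in normal vector fields make up a strong homotopy (SH) Lie-Rinehart algebra $\mathbb{X}$ over $\Lb$, or \emph{$LR_\infty$-algebra} \cite{Hu,Vi1}. Leafwise forms with values in normal differential operators make up an $A_\infty$-algebra $\mathbb{D}\supset\mathbb{X}$, constructed by Vitagliano in \cite{Vi2}. In that paper he proposed tentative axioms for an \emph{enveloping SH algebra}, observed that $\mathbb{D}$ satisfies them, and conjectured that $\mathbb{D}$ is universal.

Sti\'enon, Vitagliano and Xu \cite{SVX} extended the construction to all Lie pairs and proved that the result is unique up to isomorphism. They regard it as a universal enveloping algebra because it is obtained by homotopy transfer from the enveloping algebra of a DG Lie algebroid. To my knowledge, no universal property has been proved for it, and no enveloping $A_\infty$-algebra on $S_AQ$ has been constructed for a general $LR_\infty$-algebra $(A,Q)$.

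This paper provides both. Let $(A,Q)$ be an $LR_\infty$-algebra with $Q$ projective over $A$, which is Rinehart's hypothesis in the classical Poincar\'e-Birkhoff-Witt (PBW) theorem \cite{Ri}. I define an enveloping SH algebra to be an $A_\infty$-algebra with a twisting cochain from an explicit DG coalgebra $\K=\K(A,Q)$. Every DG algebra satisfying Vitagliano's axioms is an example. The results are the following.
\begin{enumerate}
\item $S_AQ$ carries the structure $\mathbb{U}$ of an enveloping SH algebra, whose associated graded is the commutative DG algebra $S_AQ$ (Theorem \ref{exist}).
\item For every enveloping SH algebra $E$, the space of morphisms $\mathbb{U}\to E$ is non-empty and contractible (Theorem \ref{univ}).
\item For foliations and Lie pairs, the $A_\infty$-algebras of \cite{Vi2,SVX} are isomorphic to $\mathbb{U}$ and have this universal property (Theorem \ref{fol}).
\item The axioms of \cite{Vi2} do have to be completed. If they alone are imposed on arbitrary $A_\infty$-algebras, the conjecture is false (Proposition \ref{counter}).
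\item The operation $\alpha_k$ of $\mathbb{D}$ lowers the order of differential operators by at least $2k-4$. The bound obtained in \cite{Vi2} for $k\geq4$ is $k$. The new bound is attained for every $k$, unless the distribution complementary to $C$ used in the construction is involutive (Theorem \ref{order}).
\end{enumerate}

When $A$ is the ground field, (1) and (2) are in essence due to Baranovsky \cite{Ba} (see also \cite{KT,Ge2}), and I follow his method of perturbing a cobar construction. Cobar constructions for $L_\infty$-algebroids and $LR_\infty$-algebras appear in the work of Nuiten \cite{Nu} and Pi\v{s}talo \cite{Pi}. The auxiliary DG algebra $\UU$ below is their associative counterpart. The difficulty over a general $A$ is to find the coalgebra that governs $A_\infty$-morphisms. The brackets are not $A$-linear, so they do not define a differential on the symmetric coalgebra over $A$, while the symmetric coalgebra over the ground field forgets the module structure. I use instead Priddy's Koszul dual \cite{Pr}, taken over the ground field with respect to the generators $A\oplus Q$.

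The paper has three sections. The first one contains the algebraic tools. The second one constructs $\K$ and $\mathbb{U}$ and proves the universal property. The third one deals with foliations.

\subsection*{Conventions and notations}

The ground field $K$ has characteristic zero, and it is $\mathbb{R}$ for foliations. Unadorned tensor products are over $K$. Gradings are cohomological, the Koszul rule applies, $s$ is the suspension, of degree $-1$, and $(-)^x$ means $(-1)^{\deg x}$. Coalgebras are conilpotent and have no counit. The symbols $T^+,S^+$ denote the positive parts of tensor and symmetric (co)algebras. DG algebras are unital, but no unitality is imposed on $A_\infty$-algebras and their morphisms. A module is \emph{projective} if it is so as a graded module, regardless of the differential. No finiteness is assumed.

\section{Algebraic Preliminaries}

\subsection{Strong Homotopy Structures}

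An $A_\infty$-structure on $E$ is a codifferential $b$ on $BE:=T^+(sE)$. Its components $b_k:(sE)^{\otimes k}\to sE$ are the suspensions of the operations $\alpha_k$. For a DG algebra, $b_1(sx)=-s\,dx$ and $b_2(sx\otimes sy)=(-)^xs(xy)$.

A \emph{twisting cochain} from a DG coalgebra $\CC$ to $E$ is a degree $0$ map $\phi:\CC\to sE$ such that
\begin{equation}\label{tw}
\textstyle\sum_{k\geq1}b_k\,\phi^{\otimes k}\Delta^{(k)}=\phi\,d_\CC ,
\end{equation}
where $\Delta^{(k)}:\CC\to\CC^{\otimes k}$ is the iterated coproduct. Equivalently, it is a morphism of DG coalgebras $\CC\to BE$. I denote the set of twisting cochains by $\Tw(\CC,E)$. Thus $\Tw(BE',E)$ is the set of $A_\infty$-morphisms $E'\to E$, and an $L_\infty$-morphism from $Q$ to the skew-symmetrization of $E$ is a twisting cochain on $S_K^+(sQ)$. Homotopies are recorded by the simplicial set
\[
\Tw_\bullet(\CC,E):=\Tw(\CC,E\otimes\Omega_\bullet),
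\]
where $\Omega_m$ is the algebra of polynomial forms on the $m$-simplex. If $E$ is a DG algebra and $\phi=s\tau$, the left hand side of (\ref{tw}) is $-s(d\tau+\tau*\tau)$, where $*$ is the convolution product. In this case I call $\tau$ a twisting cochain as well.

Let $A$ be a commutative DG algebra, $Q$ an $A$-module, and $L:=sQ$. An \emph{$LR_\infty$-structure} on $(A,Q)$ \cite{Kj,Vi1} consists of a codifferential $\delta$ on $S_K^+L$, with projection $\ell:S_K^+L\to L$, and of a twisting cochain $\nu:S_K^+L\to\mathrm{End}_KA$ with values in derivations, such that
\begin{equation}\label{LR}
\nu(ax\cdot c)=(-)^aa\,\nu(x\cdot c),\qquad
\ell(c\cdot ax)=\nu(c)(a)\,x+(-)^{a(c+1)}a\,\ell(c\cdot x)
\end{equation}
for $a\in A$, $x\in L$, $c\in S_KL$. Here $\nu(1)$ is to be read as the differential of $A$.

A \emph{strict enveloping algebra} of $(A,Q)$ is a DG algebra $E$ with a morphism of DG algebras $j:A\to E$ and a twisting cochain $J:S_K^+L\to E$ such that
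\begin{equation}\label{env}
J(ax\cdot c)=(-)^aj(a)J(x\cdot c),\qquad [J(c),j(a)]=j(\nu(c)a),
\end{equation}
with $c\in S_K^+L$ in the second formula. These are the axioms of \cite[\S1.3]{Vi2} in the case when the target is a DG algebra.

\subsection{Homotopy Transfer}

\emph{Contraction data} for a complex $\mathcal{B}$ over a complex $H$ are cochain maps $p:\mathcal{B}\to H$ and $i:H\to\mathcal{B}$, and a homotopy $h$, with $pi=1$, $dh+hd=1-ip$, and $h^2=hi=ph=0$. I use two standard results (see, e.g., \cite{Ge2,LV}).

\emph{Perturbation Lemma.} Let $(p_0,i_0,h_0)$ be contraction data preserving exhaustive filtrations bounded from below. Let $d+t$ be a new differential on $\mathcal{B}$, where $t$ lowers the filtration. Then
\begin{equation}\label{HPL}
p=p_0\textstyle\sum_{n\geq0}(-th_0)^n,\quad i=\sum_{n\geq0}(-h_0t)^ni_0,\quad h=h_0\sum_{n\geq0}(-th_0)^n
\end{equation}
are contraction data for $(\mathcal{B},d+t)$ over $(H,d+pti_0)$. Notice that $h=0$ and $p=p_0$ on $\ker h_0$.

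\emph{Homotopy Transfer Theorem.} Let $\mathcal{B}$ be a DG algebra, and let $p,i,h$ act on suspensions by commuting with $s$. Put $\gamma_1=i$ and, for $k\geq2$,
\begin{equation}\label{HTT}
\gamma_k=h\textstyle\sum_{0<l<k}b_2(\gamma_l\otimes\gamma_{k-l}),\qquad
b^H_k=p\sum_{0<l<k}b_2(\gamma_l\otimes\gamma_{k-l}).
\end{equation}
Together with the differential of $H$, the $b_k^H$ form an $A_\infty$-structure, and $\gamma:H\to\mathcal{B}$ is an $A_\infty$-morphism. The structure is strictly unital if $ip(1)=1$. If $H$ is an algebra and $p$ is multiplicative, then $b_2^H$ is the given product and $b_k^H=0$ for $k\geq3$, because $ph=0$.

The next lemma is a form of the familiar gauge fixing of Maurer-Cartan elements (cf.\ \cite{Ge1}).

\begin{lemma}\label{gauge}
Let $\CC$ be a graded coalgebra and $\tau:\CC\to\mathcal{B}$ a map of degree $1$. Put $u=d\tau+\tau*\tau$ and $\psi=sp\tau$. If $h\tau=hu=0$, then
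\[
s\tau=\textstyle\sum_k\gamma_k\psi^{\otimes k}\Delta^{(k)},\qquad \sum_kb^H_k\psi^{\otimes k}\Delta^{(k)}=-spu.
\]
In particular, if $\tau$ is a twisting cochain and $h\tau=0$, then $\psi$ is a twisting cochain.
\end{lemma}

\begin{proof}
One has $\tau=ip\tau+hd\tau=ip\tau-h(\tau*\tau)$, that is, $s\tau=i\psi+hb_2(s\tau\otimes s\tau)\Delta$. The iteration of this identity stops by conilpotency and gives the first formula. Substituting the first formula in $-spu=b_1^H\psi+pb_2(s\tau\otimes s\tau)\Delta$ gives the second one. For a twisting cochain, $u=-\tau d_\CC$.
\end{proof}

\subsection{Koszul Complexes}

Let $Q$ be a DG $A$-module. Put $G_n:=s^{-1}S_A^nL$ and $G:=\bigoplus_{n\geq1}G_n$, so that $G_1=Q$. The algebra $T_AG$ is graded by \emph{length}, the number of factors, and by \emph{weight}, where $G_n$ has weight $n$. It carries the differential $d_1$ induced by that of $Q$, and the cobar differential $\partial$ of the $A$-coalgebra $S_A^+L$.

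Let $Y_n$ and $X_n$ be the parts of total polynomial degree $n$ in the bar complexes of the algebra $S_A^+Q$, formed over $A$ and over $K$ respectively. In both, the differential only multiplies adjacent letters. Put $X_0:=K$.

\begin{lemma}[cf.\ {\cite[Theorem 1]{Ba}}]\label{nat}
\leavevmode
\begin{enumerate}
\item[(a)] There are $A$-linear, weight preserving contraction data $(p_0,i_0,h_0)$ for $(T_AG,d_1+\partial)$ over $S_AQ$. Here $p_0$ is the algebra morphism which fixes $Q$ and kills $G_n$ for $n\geq2$, $i_0$ is the symmetrization, and $h_0$ lowers the length by one.
\item[(b)] $Y_n$ is $A$-linearly homotopy equivalent to a module concentrated in word length $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $Y_n$ and the weight $n$ part of $(T_AG,\partial)$ have the form $Z\otimes_{\Sigma_n}Q^{\otimes_An}$. Here $Z$ is a finite complex of representations of the symmetric group, independent of $A$ and $Q$. Since polynomial algebras over $K$ are Koszul, $Z$ has one-dimensional homology, in length $n$. In case (a) this is the trivial representation. Choose an equivariant contraction of $Z$ onto its homology. It acts on the factor $Z$ while $d_1$ acts on the other factor, so it is compatible with $d_1$.
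\end{proof}

\begin{lemma}\label{kos}
If $Q$ is projective, the homology of $X_n$ is concentrated in word length $n$.
\end{lemma}

\begin{proof}
The summands $S_A^{n_1}Q\otimes\cdots\otimes S_A^{n_r}Q$ of $X_n$ correspond to the subsets of the $n-1$ gaps in a row of $n$ letters. Call these gaps \emph{open}. The differential closes one gap at a time. At an open gap write $\otimes$ as $\otimes_A(A\otimes A)\otimes_A$, and let $I$ be the kernel of the product $A\otimes A\to A$.

Filter $X_n$ by the number of open gaps at which $A\otimes A$ is replaced by $I$. Closing a gap annihilates $I$ at that gap, so this is a finite filtration by subcomplexes. The sequence $0\to I\to A\otimes A\to A\to0$ splits on either side, and the modules $S_A^mQ$ are projective. Hence the associated graded complex is the direct sum of the complexes
\[
Y_{m_0}\otimes_AI\otimes_AY_{m_1}\otimes_A\cdots\otimes_AI\otimes_AY_{m_r},\qquad m_0+\cdots+m_r=n,\quad m_l\geq1 .
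\]
By Lemma \ref{nat}(b), their homology is concentrated in word length $n$.
\end{proof}

\section{Universal Enveloping of an $LR_\infty$-Algebra}

In this section $(A,Q)$ is an $LR_\infty$-algebra and $Q$ is projective.

\subsection{The Strict Enveloping Algebra}\label{strict}

Let $\UU$ be the graded algebra generated by the algebra $A$ and by symbols $J(c)$, linear in $c\in S_K^+L$, subject to the relations (\ref{env}), with $j$ omitted.

\begin{proposition}\label{U}
The differential of $A$ and the formula $dJ=-J\delta-J*J$ make $\UU$ a DG algebra. It is initial among strict enveloping algebras.
\end{proposition}

\begin{proof}
Before (\ref{env}) is imposed, these formulas define a derivation of square zero. It suffices to show that it preserves the ideal of relations. Write $\equiv$ for congruence modulo this ideal. By cocommutativity $J*J=\frac12[J,J]$. Therefore
\[
d\big([J(c),a]-\nu(c)a\big)\equiv-\big(\nu\delta+\nu*\nu+[d,\nu]\big)(c)\,a=0,
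\]
which settles the second relation.

For the first relation I use polarization. Adjoin graded commuting parameters and let $y\in L$ be a generic element of degree $0$. It is enough to treat the formal series $c=e^y$. Put
\[
J'x=J(e^yx),\quad \ell'x=\ell(e^yx),\quad w=\ell(e^y-1),\quad \nu'=d+\nu(e^y-1),
\]
and $d'=d+[J(e^y-1),\cdot\,]$. Since $\delta(e^yx)=e^y\ell'x+e^ywx$, one has
\[
d'J'x=-J'\ell'x-J(e^ywx).
\]
Moreover $d'a\equiv\nu'a$, and $\ell'(ax)=(\nu'a)x+(-)^aa\,\ell'x$ by (\ref{LR}). It follows that
\[
d'J'(ax)\equiv(-)^a(\nu'a)J'x-aJ'\ell'x-aJ(e^ywx)\equiv d'\big((-)^aaJ'x\big).
\]
The inner derivation $d'-d$ preserves every ideal, and the proof is complete.
\end{proof}

By (\ref{env}) and (\ref{LR}), $J$ and $\nu$ induce $A$-linear maps $G\to\UU$ and $G\to\Der A$. Each $G_n$ is a summand of a free module, so it has a connection $\nabla_g$, $g\in G$, along the second map. Extend $\nabla_g$ to a derivation of $T_AG$. Let $a\in A$ act on $T_AG$ by multiplication, and let $g\in G$ act by $g\otimes(\cdot)+\nabla_g$. These operators satisfy (\ref{env}), so $\UU$ acts on $T_AG$. The left $A$-linear map $\sigma(u):=u\cdot1$ satisfies
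\begin{equation}\label{sigma}
\sigma(g_1\cdots g_r)=g_1\otimes\cdots\otimes g_r+\text{terms of smaller length and smaller weight}.
\end{equation}
The relations give a surjection of $T_AG$ onto the graded algebra associated with the length filtration of $\UU$. By (\ref{sigma}), $\sigma$ induces its inverse. Hence $\sigma$ is bijective, and I use it to identify $\UU$ with $T_AG$.

Again by (\ref{sigma}), the length and weight filtrations are both multiplicative, with associated graded algebra $T_AG$. From the formula for $dJ$ one reads that
\begin{equation}\label{t}
d=d_1+\partial+t,\quad\text{where $t$ lowers the weight and does not raise the length.}
\end{equation}

\subsection{Enveloping SH Algebras}

Put $W:=sA\oplus L$. Let $\mu:W\otimes W\to S_A^2Q$ be given by $\mu(sq\otimes sq')=(-)^qqq'$ on $L\otimes L$, and by zero on the other summands. Define
\[
\K_1:=W,\qquad \K_k:=\bigcap_{r=0}^{k-2}W^{\otimes r}\otimes\ker\mu\otimes W^{\otimes(k-r-2)},\qquad \K:=\bigoplus_{k\geq1}\K_k .
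\]
This is a subcoalgebra of $T^+W\subset B(S_AQ)$. It is the direct sum of its intersections with the various tensor products of copies of $sA$ and $L$. An element of $\K\cap L^{\otimes k}$ has symmetric image in $L^{\otimes_Ak}$.

Choose a connection $\nabla$ on $L$ along $\nu$. This means operators $\nabla_c$, for $c\in S_K^+L$, with
\[
\nabla_{ax\cdot c}=(-)^aa\nabla_{x\cdot c},\qquad \nabla_c(ax)=\nu(c)(a)x+(-)^{a(c+1)}a\nabla_cx .
\]
Let $D$ be the coderivation of $T^+W$ whose components $D_k:W^{\otimes k}\to W$ are as follows. For $x,x_r\in L$, $c=x_1\cdots x_k$ and $k\geq2$,
\begin{gather*}
D_1(sa)=-s\,da,\quad D_1x=\ell(x),\quad D_2(sa\otimes sa')=(-)^as(aa'),\quad D_2(sa\otimes x)=ax,\\
D_2(x\otimes sa)=(-)^{x+1}s(\nu(x)a)-(-)^{x(a+1)}ax,\\
D_{k+1}(x_1\otimes\cdots\otimes x_k\otimes sa)=\tfrac{(-)^{c+1}}{k!}\,s(\nu(c)a),\\
D_k(x_1\otimes\cdots\otimes x_k)=\tfrac1{(k-1)!}\nabla_{x_1\cdots x_{k-1}}x_k
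+\tfrac1{k!}\Big(\ell(c)-\sum_r\pm\nabla_{x_1\cdots\widehat{x}_r\cdots x_k}x_r\Big).
\end{gather*}
Here $\pm$ is the Koszul sign for moving $x_r$ to the end. On all other words the components vanish.

Finally, define $\tau:\K\to\UU$ by
\[
\tau(sa)=a,\qquad \tau(x_1\otimes\cdots\otimes x_k)=\tfrac1{k!}J(x_1\cdots x_k)\quad(k\geq1),
\]
and by zero on all other words. I call the polynomial degree in $S_AQ$ the \emph{order}.

\begin{definition}
An $A_\infty$-structure on $S_AQ$ is \emph{of PBW type} if
\begin{enumerate}
\item[(P1)] it preserves the order filtration, and the associated graded structure is that of the commutative DG algebra $S_AQ$, with no higher operations;
\item[(P2)] $b_k=D_k$ on $\K_k$ for all $k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{exist}
The restriction of $D$ to $\K$ does not depend on $\nabla$ and makes $\K$ a DG coalgebra. The map $\tau$ is a twisting cochain. There is a strictly unital $A_\infty$-structure $\mathbb{U}$ of PBW type on $S_AQ$, which is quasi-isomorphic to $\UU$.
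\end{theorem}

\begin{proof}
In the construction of $\sigma$, use on $G_1$ the connection
\[
\nabla_{J(c)}J(x)=(-)^{c+1}J(\nabla_cx).
\]
By (\ref{t}), the Perturbation Lemma applies to the data of Lemma \ref{nat}(a). It gives contraction data $(p,i,h)$ for $\UU$ over $S_AQ$. Let $\mathbb{U}$ be the transferred $A_\infty$-algebra. It is strictly unital. Its associated graded is transferred along $(p_0,i_0,h_0)$, and $p_0$ is multiplicative, so (P1) holds. The map $h_0$ preserves the weight and lowers the length, so it kills $A\oplus G$. Therefore
\begin{equation}\label{kill}
h=0\quad\text{and}\quad p=p_0\quad\text{on }A\oplus G .
\end{equation}

Put $u=d\tau+\tau*\tau$. I claim that
\begin{equation}\label{claim}
u(\K_k)\subset A\oplus G,\qquad -sp_0u=D_k\ \text{ on }\K_k .
\end{equation}
This is clear for $k=1$. Let $k\geq2$. On words containing a letter from $sA$, $d\tau$ vanishes, and $\tau*\tau$ vanishes except in the three cases
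\begin{gather*}
u(sa\otimes sa')=-(-)^aaa',\qquad u(sa\otimes x_1\otimes\cdots\otimes x_m)=-\tfrac1{m!}J(ac),\\
u(x_1\otimes\cdots\otimes x_m\otimes sa)=\tfrac{(-)^c}{m!}\big(\nu(c)a+(-)^{ac}J(ac)\big),
\end{gather*}
where $c=x_1\cdots x_m$. These agree with (\ref{claim}).

Now let $\kappa=\sum x_1\otimes\cdots\otimes x_k\in\K\cap L^{\otimes k}$ and $c=\sum x_1\cdots x_k$. Then
\[
u(\kappa)=-\tfrac1{k!}(J\delta+J*J)(c)+\sum\sum_{0<l<k}\tfrac{(-)^{x_1+\cdots+x_l}}{l!(k-l)!}J(x_1\cdots x_l)J(x_{l+1}\cdots x_k).
\]
Recall that $\sigma(gg')=g\otimes g'+\nabla_gg'$. The length $2$ part of $u(\kappa)$ depends only on the image of $\kappa$ in $L^{\otimes_Ak}$. That image is symmetric, so it equals $1/k!$ times the sum of the permutations of $c$. Each $(l,k-l)$-unshuffle then occurs $l!(k-l)!$ times, and the length $2$ parts of the two summands cancel. Thus $u(\kappa)\in G$. Its component in $G_1$ comes from $J(\ell(c))$ and from the terms $\nabla_gg'$ with $g'\in G_1$. These give the formula for $D_k$, and (\ref{claim}) is proved. Since $u$ and the projection $A\oplus G\to A\oplus Q$ do not involve $\nabla$, neither does $D|_\K$.

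By (\ref{kill}) and (\ref{claim}), Lemma \ref{gauge} applies, and $\psi=sp\tau$ is the projection $\K\to W$. The lemma gives (P2) and $s\tau=\gamma|_\K$. In particular $b=D$ on $\K$, and $b\K\subset T^+W$.

It remains to see that $b\K\subset\K$. Suppose that $\kappa$ and $b\kappa$ both lie in $T^+W$, and let $\kappa_k$ be the component of $\kappa$ of greatest word length. By (P1), the components of $b\kappa$ of length $k-1$ which have a letter of order $2$ are, up to signs, the tensors $(1^{\otimes r}\otimes\mu\otimes1^{\otimes(k-r-2)})\kappa_k$. They vanish, so $\kappa_k\in\K$. By induction on $k$, $\kappa\in\K$. As $b^2=0$, this argument applies to every element of $b\K$.

Hence $\K$ is a DG subcoalgebra of $B\mathbb{U}$. The map $s\tau$ is the restriction to it of the $A_\infty$-morphism $\gamma$, so it is a twisting cochain.
\end{proof}

\begin{definition}\label{def}
An \emph{enveloping SH algebra} of $(A,Q)$ is an $A_\infty$-algebra $E$ with a twisting cochain $\phi\in\Tw(\K,E)$. A \emph{morphism} $(E,\phi)\to(E',\phi')$ is an $A_\infty$-morphism which carries $\phi$ to $\phi'$.
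\end{definition}

\begin{remark}\label{compare}
{\rm The definition relates to the earlier ones as follows.

(a) $\K$ contains $BA$ and the symmetric tensors on $W$ as DG subcoalgebras. On the latter the connection terms cancel, and $D$ is the codifferential of the semidirect product $L_\infty$-algebra $Q\ltimes A$. So $\phi$ includes an $A_\infty$-morphism $j:A\to E$ and an $L_\infty$-morphism $J:Q\to E$, and morphisms of enveloping SH algebras commute with both. The remaining values of $\phi$ are homotopies for the relations (\ref{env}), and their coherences.

(b) Every strict enveloping algebra $E$ is an enveloping SH algebra, by composing $\tau$ with $\UU\to E$.

(c) Condition (P2) says that the projection $\K\to W$ is a twisting cochain. So every structure of PBW type is an enveloping SH algebra. In this case $j$ and $J$ are strict inclusions, and the axioms of \cite{Vi2} hold exactly.

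(d) If $A$, $Q$ and $E$ are concentrated in degree $0$ and $j(1)=1$, one recovers the classical notion of enveloping algebra. In this case $\K$ is the Koszul dual, in the sense of \cite{Pr}, of the presentation of $U(Q)$ with generators $A\oplus Q$.}
\end{remark}

\subsection{The Universal Property}

\begin{theorem}\label{univ}
Let $\mathbb{E}$ be an $A_\infty$-structure of PBW type on $S_AQ$, for instance $\mathbb{U}$. There is a graded subspace $N\subset B\mathbb{E}$ such that, for every $A_\infty$-algebra $E$, restriction is a bijection
\[
\Tw(B\mathbb{E},E)\longrightarrow\Tw(\K,E)\times\mathrm{Hom}^0(N,sE).
\]
Consequently, $\Tw_\bullet(B\mathbb{E},E)\to\Tw_\bullet(\K,E)$ is a trivial Kan fibration. In particular, the morphisms from $\mathbb{E}$ to any enveloping SH algebra form a non-empty contractible space.
\end{theorem}

\begin{proof}
Say that a word in $B\mathbb{E}$ has \emph{type} $\lambda=(n,m)$ if the orders of its letters add up to $n$ and exactly $m$ letters have order $0$. Let $B_\lambda$ be the span of these words and $\K_\lambda=\K\cap B_\lambda$, so that $\K=\bigoplus_\lambda\K_\lambda$. Types are well ordered lexicographically. By (P1), on $B_\lambda$,
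\[
b=\beta+b^0+\text{terms of smaller type}.
\]
Here $b^0$ is induced by the differential of $S_AQ$, and $\beta$ multiplies, in $S_AQ$, two adjacent letters of positive order. Indeed, a product involving a letter of order $0$ lowers $m$, and all other terms lower $n$.

The complex $(B_\lambda,\beta)$ is the direct sum of the complexes
\[
X_{n_0}\otimes sA\otimes X_{n_1}\otimes\cdots\otimes sA\otimes X_{n_m},\qquad n_0+\cdots+n_m=n .
\]
By Lemma \ref{kos} and the K\"unneth formula, its homology lies in the maximal word length $n+m$. There it equals $\K_\lambda$, by the definition of $\K$. Choose a complement $N_\lambda$ of $\ker\beta$ in $B_\lambda$, homogeneous for degree and word length. Then
\[
B_\lambda=\K_\lambda\oplus N_\lambda\oplus\beta N_\lambda .
\]
The map $b^0$ preserves the word length, $\beta$ lowers it by one, and word lengths in $B_\lambda$ are bounded. By triangularity, $(x,y)\mapsto x+(\beta+b^0)y$ is a bijection $N_\lambda\oplus N_\lambda\to B_\lambda/\K_\lambda$.

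Put $\CC_\lambda=\K+\sum_{\lambda'\leq\lambda}B_{\lambda'}$ and $\CC_{<\lambda}=\K+\sum_{\lambda'<\lambda}B_{\lambda'}$. Splitting a word in two produces words of smaller types. So these are DG subcoalgebras, and
\begin{equation}\label{cell}
\Delta\CC_\lambda\subset\CC_{<\lambda}\otimes\CC_{<\lambda},\qquad
\CC_\lambda=\CC_{<\lambda}\oplus N_\lambda\oplus bN_\lambda,
\end{equation}
with $b$ injective on $N_\lambda$.

Let $\phi$ be a twisting cochain on $\CC_{<\lambda}$, and prescribe it arbitrarily on $N_\lambda$. By (\ref{cell}), there is exactly one way to define it on $bN_\lambda$ so that (\ref{tw}) holds on $N_\lambda$. I claim that (\ref{tw}) then holds on $bN_\lambda$ too. Let $\Phi:\CC_\lambda\to BE$ be the coalgebra morphism with projection $\phi$. The map $\epsilon=b\Phi-\Phi b$ is a coderivation along $\Phi$, and it vanishes on $\CC_{<\lambda}$. For $x\in N_\lambda$, the element $\epsilon x$ is primitive by (\ref{cell}), and its projection to $sE$ is zero by construction. Hence $\epsilon x=0$, and $\epsilon(bx)=-b\,\epsilon x=0$. Transfinite induction on $\lambda$ proves the first statement, with $N=\bigoplus_\lambda N_\lambda$.

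Applying it to the algebras $E\otimes\Omega_m$ gives an isomorphism of simplicial sets
\[
\Tw_\bullet(B\mathbb{E},E)\cong\Tw_\bullet(\K,E)\times\mathrm{Hom}^0(N,sE\otimes\Omega_\bullet).
\]
Polynomial forms on the boundary of a simplex extend to the simplex, so the last factor is a contractible Kan complex.
\end{proof}

\begin{corollary}\label{iso}
Any two structures of PBW type on $S_AQ$ are related by a filtered $A_\infty$-isomorphism which is the identity on $\K$.
\end{corollary}

\begin{proof}
Let $F$ be the morphism of enveloping SH algebras which vanishes on $N$. The induction above shows that $F$ preserves the order filtration. Then $\mathrm{gr}\,F$ is an $A_\infty$-endomorphism of the commutative DG algebra $S_AQ$ which fixes $\K$ and vanishes on $N$. The identity has the same properties, since $N$ has no component of word length $1$.

The commutative DG algebra $S_AQ$ is of PBW type for the $LR_\infty$-structure which retains only the differentials, and $N$ depends only on $\beta$. So Theorem \ref{univ} gives $\mathrm{gr}\,F=\mathrm{id}$, and $F$ is invertible.
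\end{proof}

\section{The $A_\infty$-Algebra of a Foliation}

\subsection{Universality}

The $A_\infty$-algebras of \cite{Vi2} and \cite{SVX} arise from the following data:
\begin{enumerate}
\item a DG Lie-Rinehart algebra $(A,\mathfrak{g})$, with $A$-linear contraction data $(p_0,i_0,h_0)$ over a projective DG module $Q$;
\item an extension of these to contraction data for $S_A\mathfrak{g}$ over $S_AQ$, preserving the order, with $p_0$ multiplicative;
\item a filtered isomorphism of $A$-modules $\mathsf{PBW}:S_A\mathfrak{g}\to U(\mathfrak{g})$ which is the identity on $A\oplus\mathfrak{g}$ and induces the canonical map of associated graded algebras.
\end{enumerate}
Through $\mathsf{PBW}$, the differential of $U(\mathfrak{g})$ is that of $S_A\mathfrak{g}$ plus a term $t$ which lowers the order. Formulas (\ref{HPL}) and (\ref{HTT}) then produce an $A_\infty$-structure $\mathbb{D}$ on $S_AQ$.

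For a foliation, $A=\Lb$, $\mathfrak{g}=\Der\Lb$, $Q=\mathbb{X}$, and $U(\mathfrak{g})$ is the algebra $\DD(\Lb)$ of differential operators on $\Lb$ \cite[\S\S1.5, 2, 3]{Vi2}. For a Lie pair, $\mathfrak{g}$ is the module of sections of the pull-back DG Lie algebroid of \cite{SVX}. In both cases a second PBW isomorphism identifies $S_AQ$ with the space of forms with values in normal differential operators.

The $LR_\infty$-structure on $Q$ is the transferred one \cite{Vi1,SVX}. Explicitly, define $J:S_K^+L\to\mathfrak{g}$ by $J(sq)=i_0q$ and by $J=-\frac12h_0[J,J]$ on $S_K^{\geq2}L$. Then $\ell=-\frac12sp_0[J,J]$ on $S_K^{\geq2}L$, the map $J$ is a twisting cochain, and $\nu$ is $J$ followed by the anchor of $\mathfrak{g}$.

\begin{theorem}\label{fol}
The $A_\infty$-algebra $\mathbb{D}$ is of PBW type. Therefore, for every foliation and every Lie pair, it is isomorphic to $\mathbb{U}$, and it is the universal enveloping SH algebra of $(A,Q)$ in the sense of Theorem \ref{univ}.
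\end{theorem}

\begin{proof}
The associated graded of $\mathbb{D}$ is transferred from $S_A\mathfrak{g}$ along the multiplicative map $p_0$. This gives (P1).

The side conditions give $h_0J=0$, and $p_0J=0$ on $S_K^{\geq2}L$. Next, $J$ satisfies the first relation (\ref{env}), by induction on the number of arguments. Indeed, by the Leibniz rule, $[J,J](ax\cdot c)-a[J,J](x\cdot c)$ is an $A$-linear combination of values of $J$, and $h_0$ kills it. The second relation holds by the definition of $\nu$. So $U(\mathfrak{g})$ is a strict enveloping algebra.

Let $\tau':\K\to U(\mathfrak{g})$ be its twisting cochain, as in Remark \ref{compare}(b). The values of $\tau'$ lie in $A\oplus\mathrm{im}\,J\subset\ker h_0$. By (\ref{HPL}), $h\tau'=0$, and $sp\tau'=sp_0\tau'$ is the projection $\K\to W$. By Lemma \ref{gauge} this projection is a twisting cochain into $\mathbb{D}$, which is (P2).
\end{proof}

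In particular, every DG algebra satisfying Vitagliano's axioms receives an $A_\infty$-morphism from $\mathbb{D}$ which commutes exactly with $j$ and $J$.

\subsection{The Need for Coherence Conditions}

The last statement fails for $A_\infty$-algebras. For strict morphisms $j$ and $J$ into an $A_\infty$-algebra, the axioms of \cite[\S1.3]{Vi2} read
\begin{equation}\label{naive}
J(aq)=\alpha_2(ja,Jq),\qquad j(\nu_k(q_1,\ldots,q_{k-1}|a))=(\mathsf{A}\alpha_k)(Jq_1,\ldots,Jq_{k-1},ja).
\end{equation}
Here $\mathsf{A}$ denotes skew-symmetrization, and the $\nu_k$ are the desuspended components of $\nu$.

\begin{proposition}\label{counter}
For the foliation of the circle by points, there is a strictly unital $A_\infty$-algebra $E$, with strict morphisms $j,J$ satisfying (\ref{naive}), such that no $A_\infty$-morphism $\mathbb{D}\to E$ commutes with $j$ and $J$, even up to homotopy.
\end{proposition}

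\begin{proof}
Here $A=C^\infty(S^1)$, $Q=A\partial_\theta$, and $\mathbb{D}$ is the ordinary algebra $\DD$ of differential operators. Consider the $\DD$-bimodule $\mathcal{N}=\mathrm{End}_{\mathbb{R}}A$, which contains $A$. Put
\[
\omega(f\partial_\theta,g\partial_\theta)=fg'-f'g .
\]
This is the product of the $A$-valued $1$-cocycles $f\partial_\theta\mapsto f$ and $f\partial_\theta\mapsto f'$, so it is a $2$-cocycle of the Lie algebra $Q$.

It is not exact with coefficients in $\mathcal{N}$. Otherwise, evaluating at $1\in A$, it would be the coboundary of some $\eta:Q\to A$. After complexifying, take $X=\partial_\theta$ and $Y=e^{\sqrt{-1}\theta}\partial_\theta$. The coboundary equation for this pair reads
\[
\sqrt{-1}=\big(e^{-\sqrt{-1}\theta}\eta(Y)-\eta(X)\big)',
\]
which is impossible on the circle.

Define $\pi(\sum f_n\partial_\theta^n)=f_1\partial_\theta$ and $\chi(u,v)=\frac12\omega(\pi u,\pi v)$ for $u,v\in\DD$. Let $E=\DD\oplus s\mathcal{N}$, with zero differential and the square-zero product. Let $\alpha_3$ be $s\delta_H\chi$ on $\DD^{\otimes3}$, where $\delta_H$ is the Hochschild differential, and zero on the other summands. With no further operations, $E$ is a strictly unital $A_\infty$-algebra.

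The operation $\alpha_3$ vanishes on $A^{\otimes3}$. On the Lie algebra $A\oplus Q\subset\DD$, the cochain $\mathsf{A}\chi=\pi^*\omega$ is a cocycle. Skew-symmetrization intertwines the Hochschild and Chevalley-Eilenberg differentials, so $\mathsf{A}\alpha_3=0$ on $A\oplus Q$. Thus the inclusions $j$ and $J$ are strict morphisms and satisfy (\ref{naive}).

Suppose that $F:\DD\to E$ commutes with them up to homotopy. Since $E$ has zero differential, $F_1$ is multiplicative and fixes $A\oplus Q$, so it is the identity of $\DD$. The equation of arity $3$ says that $s^{-1}F_2\pm\chi$ is a Hochschild cocycle, for a suitable sign. But
\[
HH^2(\DD,\mathcal{N})=\mathrm{Ext}^2_\DD(A,A)=0,
\]
because $A=\DD/\DD\partial_\theta$ has a free resolution of length one. Hence $s^{-1}\mathsf{A}F_2$ is cohomologous to $\mp\omega$ on $Q$, and so it is not exact. On the other hand, $\mathsf{A}F_2|_Q$ is the quadratic component of $F\circ J$. A homotopy changes this component by a coboundary, and the quadratic component of $J$ is zero. This is a contradiction.
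\end{proof}

\subsection{The Order of the Higher Operations}

I recall from \cite[\S\S1.5, 2]{Vi2} what is needed about data (1)--(3) for a foliation. They depend on a distribution $V$ complementary to $C$, and on an adapted connection $\nabla$, which preserves both $C$ and $V$. Below, $X$ denotes a section of $C$, $Y$ and $Y'$ denote sections of $V$, and $R(Y,Y')$ is the $C$-component of $[Y,Y']$.

The module $\Der\Lb$ is the direct sum of the submodules spanned by the insertions $\iota_X$, by the $\nabla_X$, and by the $\nabla_Y$. Accordingly, $S_{\Lb}\Der\Lb=\bigoplus\mathcal{S}_{r,m,l}$, where $r,m,l$ count the generators of the three kinds. The isomorphism $\mathsf{PBW}$ writes forms first, then insertions, then the symmetrized iterated covariant derivative. The maps $p_0$ and $i_0$ are the projection onto, and the inclusion of, the part with $r=m=0$. On that part $h_0=0$. Elsewhere, $h_0$ is $1/(r+m)$ times the odd $\Lb$-linear derivation which sends $\nabla_X$ to $\iota_X$ and kills the other generators.

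\begin{theorem}\label{order}
For $k\geq2$, the operation $\alpha_k$ of $\mathbb{D}$ lowers the total order by at least $2k-4$. For $n\geq1$ and $\xi\in\Lb{}^1$,
\begin{equation}\label{moyal}
\alpha_{n+2}(Y^n,Y'^n,\xi,\ldots,\xi)=\pm\frac{n!}{2^n}\,\xi(R(Y,Y'))^n,
\end{equation}
where the powers of $Y$ and $Y'$ are taken in the symmetric algebra. Hence, if $V$ is not involutive, every $\alpha_k$ with $k\geq2$ is non-zero and attains the bound. If $V$ is involutive, $\alpha_k=0$ for all $k\geq3$.
\end{theorem}

\begin{proof}
I use a filtration of the kind familiar from Heisenberg calculus. Give \emph{height} $0$ to forms and insertions, height $1$ to $\nabla_Y$, and height $2$ to $\nabla_X$. Let $H_e\subset\DD(\Lb)$ be spanned by the products of total height at most $e$. For arbitrary vector fields $Z,Z'$ and $\omega\in\Lb$,
\[
[\nabla_Z,\omega]=\nabla_Z\omega,\qquad[\nabla_Z,\iota_X]=\iota_{\nabla_ZX},\qquad[\nabla_Z,\nabla_{Z'}]-\nabla_{[Z,Z']}\in H_0 .
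\]
The last expression is a curvature operator, hence a combination of insertions. So reordering a product creates only terms with fewer derivations and no greater height. Since $\nabla$ preserves $C$ and $V$, an iterated covariant derivative differs from the corresponding composition by terms with fewer derivations and smaller height. By induction on the number of derivations, $\mathsf{PBW}$ identifies $H_e$ with $\bigoplus_{2m+l\leq e}\mathcal{S}_{r,m,l}$.

In the associated graded algebra, write $z_X$ and $Y$ for the classes of $\nabla_X$ and $\nabla_Y$. The $z_X$ are central, the $Y$ commute with forms and insertions, and
\[
[Y,Y']=z_{R(Y,Y')},\qquad[\iota_X,\xi]=\xi(X).
\]
Moreover, $\mathsf{PBW}$ becomes the symmetrization in the $Y$ and $z_X$.

Let $X_a$ and $\xi^a$ be dual local frames of $C$ and $C^*$. The leafwise differential $\overline{d}$ is congruent to $\xi^a\nabla_{X_a}$ modulo $H_0$. Hence $[\overline{d},\cdot\,]$ raises the height by at most $2$. Its leading part $[\xi^az_{X_a},\cdot\,]$ replaces one $\iota_X$ by $z_X$, so it preserves the order. The perturbation $t$ is the part of $[\overline{d},\cdot\,]$ which lowers the order. Therefore $t$ raises the height by at most $1$.

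The map $h_0$ lowers the height by exactly $2$. By (\ref{HPL}), $p$ and $i$ do not raise the height, $h$ lowers it by at least $2$, and their leading parts are $p_0,i_0,h_0$. Every term of $\alpha_k$ in (\ref{HTT}) contains $h$ exactly $k-2$ times. On $\mathbb{D}$ the height is the order, and the bound follows.

By this bound, the left hand side of (\ref{moyal}) has order $0$. It can therefore be computed in the associated graded algebra, with $(p_0,i_0,h_0)$. There, the product of $Y'^n$ or $\xi$ with $\xi$ lies in $\mathrm{im}\,i_0$. So $\gamma_k$ vanishes on $(Y'^n,\xi,\ldots,\xi)$ and on $(\xi,\ldots,\xi)$ for $k\geq2$. Only one term of (\ref{HTT}) survives, namely
\[
\pm p_0T^n(Y^n\cdot Y'^n),\qquad Tv:=(h_0v)\cdot\xi .
\]
Let $v$ be a polynomial in the $Y$ and $z_X$, with function coefficients, of degree $m$ in the $z_X$. If $m=0$, then $Tv=0$. If $m\geq1$, then
\[
Tv=\tfrac1m\partial_\xi v-\xi\,h_0v,
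\]
where $\partial_\xi$ is the derivation sending $z_X$ to $\xi(X)$. The second summand is killed by $h_0$ and by $p_0$. Hence $p_0T^nv$ is the part of $v$ of degree $n$ in the $z_X$, evaluated at $z_X=\xi(X)$. The identity $e^Ye^{Y'}=\exp(Y+Y'+\frac12z_{R(Y,Y')})$ shows that, for $v=Y^n\cdot Y'^n$, this part is $n!\,2^{-n}z_{R(Y,Y')}^n$. This proves (\ref{moyal}).

Finally, let $V$ be involutive. On $\Lb$, the operator $\nabla_Y$ of an adapted connection is then the Lie derivative along $Y$, so $[\nabla_Y,\nabla_{Y'}]=\nabla_{[Y,Y']}$. Thus $\mathrm{im}\,i_0$ is the subalgebra of $\DD(\Lb)$ generated by $\Lb$ and the $\nabla_Y$. It is stable under $[\overline{d},\cdot\,]$, because $i_0:\mathbb{X}\to\Der\Lb$ is a cochain map. Hence it is stable under $t$, and $i=i_0$. Since $h$ vanishes on this subalgebra, $\gamma_k=0$ for $k\geq2$, and $\alpha_k=0$ for $k\geq3$.
\end{proof}

For $n=1$, the numerical factor in (\ref{moyal}) differs from the one printed in \cite[\S3]{Vi2}. The value above is the one consistent with the identity $\mathsf{A}\alpha_3=\nu_3$ in (\ref{naive}).

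\section*{Conclusions}

Vitagliano's conjecture has the following answer. With his axioms imposed on arbitrary $A_\infty$-algebras, it is false. With the coherent axioms of Definition \ref{def}, which admit all DG algebras satisfying his, it is true for every foliation and every Lie pair. It is then a special case of a PBW theorem with a universal property, valid for all $LR_\infty$-algebras whose underlying module is projective. The general theorem applies, for instance, to the free resolutions of singular foliations and of Lie-Rinehart algebras in \cite{LL}.

Two limits should be noted. I make no claim about non-projective modules. Also, Theorem \ref{order} concerns the operations produced by the construction of \cite{Vi2}. It does not decide when $\mathbb{D}$ is isomorphic to an $A_\infty$-algebra with finitely many operations.

\end{document}
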